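\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lp}[1]{\|#1\|_{S_p}}
\newcommand{\nrm}[1]{\|#1\|_2}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\colspace}{colspace}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\title{A Simpler Analysis of Fast Schatten-$p$ Low Rank Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Kacham and Woodruff (2024), which computes a $1+O(\eps)$ approximate rank-$k$ approximation in the Schatten-$p$ norm using two runs of Block Krylov iteration and fast rectangular matrix multiplication. Their analysis, following Bakshi, Clarkson and Woodruff (STOC 2022), uses a pinching inequality and needs a separate argument to remove the large singular values of the input. We instead bound the error by computing the determinant of a block triangular matrix. The bound depends on the \emph{ratios} between the true and the computed singular values, so large singular values do no harm. The proof has two lemmas, includes the convergence analysis of Block Krylov iteration, and gives the same running times in all parameter regimes.
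\end{abstract}

\section{Introduction}
In the Low Rank Approximation (LRA) problem, the input is an $n \times n$ matrix $A$ and a rank $k$, and we look for an $n\times k$ matrix $W$ with orthonormal columns that makes the residual $R = A(I-WW^\top)$ small. We measure the residual in the Schatten-$p$ norm $\lp{R} = (\sum_j \sigma_j(R)^p)^{1/p}$, which includes the nuclear norm ($p=1$) and the Frobenius norm ($p=2$) and tends to the operator norm as $p$ grows. The smallest possible error is $\lp{A-A_k}$, where $A_k$ is the truncated Singular Value Decomposition (SVD). The goal is to come within a $1+O(\eps)$ factor of this error in much less time than the SVD takes.

\paragraph{Iterative Algorithms.}
Musco and Musco \cite{MM15} showed that Block Krylov iteration solves the problem in the Frobenius and operator norms with $\widetilde O(k/\sqrt\eps)$ matrix-vector products. Bakshi, Clarkson and Woodruff \cite{BCW22} handled every $p \ge 1$ with $\widetilde O(kp^{1/6}/\eps^{1/3})$ products by running the iteration twice. A run with a large block and few iterations succeeds when the spectrum drops soon after $\sigma_k$. When it does not drop, the optimal error is large, and a run with block size $k$ is accurate enough. Kacham and Woodruff \cite{KW24} rebalanced the two runs to take advantage of fast rectangular matrix multiplication. Their main theorem is the subject of this paper. Related work includes sketching algorithms \cite{LW20}, single vector Krylov methods \cite{MMM24,BN23}, and lower bounds on the number of products \cite{BN23,Z26}.

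\paragraph{Earlier Analyses.}
Block Krylov iteration returns an orthonormal $n\times k$ matrix $Z$ for which $s_i = \sigma_i(Z^\top A)$ is close to $\sigma_i = \sigma_i(A)$, and $W$ is taken to span the columns of $A^\top Z$. The main work is to turn the accuracy of the $s_i$ into a bound on $\lp{R}$. Both \cite{BCW22} and \cite{KW24} use the pinching inequality, which gives
\begin{equation}\label{eq:pinching}
 \lp{R}^p \le \lp{A-A_k}^p + \sum_{i=1}^k (\sigma_i^p - s_i^p).
\end{equation}
An error of $\gamma\sigma_{k+1}^2$ in $s_i^2$ contributes about $p\gamma\sigma_{k+1}^2\sigma_i^{p-2}$ to the sum. For $p>2$ and $\sigma_i \gg \sigma_{k+1}$, this can be far larger than $\lp{A-A_k}^p$. Most of the proof in \cite[Appendix~B]{KW24} is spent on this difficulty. It shows that $W$ nearly contains the singular vectors of the large singular values, removes them, and applies pinching to what is left.

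\paragraph{Our Improvements.}
We replace \eqref{eq:pinching} with
\begin{equation}\label{eq:ours}
 \lp{R}^p \le \lp{A-A_k}^p + p\,\nrm{R}^p\sum_{i=1}^k \ln\frac{\sigma_i}{s_i}.
\end{equation}
Each error now enters as a ratio and is weighted by the size of the residual, which is about $\sigma_{k+1}$, however large $\sigma_i$ may be. The reason for \eqref{eq:ours} is that $A$ is block triangular in bases that extend $Z$ and $W$. The product of the $s_i$ and the singular values of $R$ is therefore fixed, so the total relative error of the residual equals that of the $s_i$. Smaller determinants of the same kind bound $\nrm{R}$. We never need to locate a singular vector of $A$ in the output.

\subsection{Our Results}
Let $\alpha$ be the dual exponent of matrix multiplication (see Section~\ref{sec:fmm}). We reprove the following result.

\begin{theorem}[Informal, Theorem~\ref{thm:main}]
For an $n\times n$ matrix $A$, the algorithm of \cite{KW24} finds, with probability at least $0.9$, an orthonormal $n\times k$ matrix $W$ with $\lp{A(I-WW^\top)} \le (1+O(\eps))\lp{A-A_k}$. When $k\le \eps n^\alpha$, it takes $\widetilde O(\sqrt p\, n^{2+\eta})$ time for every constant $\eta>0$.
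\end{theorem}

Theorem~\ref{thm:main} gives the running time for all $k$. The algorithm and its running times are due to \cite{KW24}, and the use of two block sizes is due to \cite{BCW22}. Our contribution is the proof, which uses no lemma from \cite{KW24}, \cite{BCW22} or \cite{MM15}. We do not revisit the sketching and numerical stability results of \cite{KW24}. Section~\ref{sec:comparison} compares the proofs and credits the classical ideas that we use.

\section{Preliminaries}
\subsection{Notation}
We write $[n]=\{1,\dots,n\}$ and $\log = \log_2$, and $\widetilde O$ hides powers of $\log n$. A matrix is \emph{orthonormal} if its columns are. The SVD of the input is $A=U\Sigma V^\top$, with $U$ and $V$ square and singular values $\sigma_1\ge\dots\ge\sigma_n$. We use $\nrm{\cdot}$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $y_J$ for the restriction of a vector $y$ to the coordinates in $J$.

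We need two textbook facts about singular values \cite[Chapter~III]{Bha97}.
\begin{itemize}
\item \emph{Courant--Fischer.} For orthonormal $Q$, $\sigma_i(Q^\top A)$ is the maximum of $\min_{0\neq v\in S}\nrm{A^\top v}/\nrm{v}$ over $i$-dimensional subspaces $S\subseteq\colspace(Q)$. It follows that $\sigma_i(X^\top AY)\le\sigma_i$ for orthonormal $X$ and $Y$.
\item \emph{Weyl's inequality.} If $\rank(B)\le k$, then $\sigma_j(A-B)\ge\sigma_{k+j}$.
\end{itemize}
The Chebyshev polynomial $C_m$ of degree $m$ satisfies $C_m(\cos u)=\cos mu$ and $C_m(\cosh u)=\cosh mu$, and it is an odd polynomial when $m$ is odd.

\subsection{Fast Rectangular Matrix Multiplication}\label{sec:fmm}
Let $\omega$ be the exponent of square matrix multiplication. Let $\alpha$ be the largest number for which multiplying an $n\times n$ matrix by an $n\times n^\alpha$ matrix has exponent $2$. Set $\beta=(\omega-2)/(1-\alpha)$, or $\beta=0$ if $\alpha=1$. Splitting a square product into $n^{1-\alpha}$ such products shows that $\beta\le 1$. Fix a constant $\eta>0$ and define
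\[
 T(b)=n^{2+\eta}\max(1,\,b/n^\alpha)^\beta .
\]
For $b\le n$, an $n\times n$ matrix can be multiplied by an $n\times b$ matrix in $O(T(b))$ operations \cite{LR83}. The function $T$ is nondecreasing, and
\begin{equation}\label{eq:T}
 T(n)=n^{\omega+\eta},\qquad T(tb)\le t^\beta\, T(b)\le t\,T(b)\quad\text{for } t\ge1.
\end{equation}
Our cost model is that of \cite[Section~3.1]{KW24}. Arithmetic is exact, orthonormalizing an $n\times N$ matrix with $N\le n$ costs $O(nN^{\omega+\eta-1})$, and the SVD of an $N\times N$ matrix costs $O(N^{\omega+\eta})$.

\section{Schatten-\texorpdfstring{$p$}{p} LRA using Determinants}

\subsection{Block Krylov Iteration Algorithm}
\begin{algorithm}[ht]
\caption{\textsc{BlockKrylov}$(A,k,b,d)$ \cite{MM15}}\label{alg:krylov}
\DontPrintSemicolon
\KwIn{An $n\times n$ matrix $A$, rank $k$, block size $b\ge k$ and depth $d\ge1$, with $(d+1)b\le n$}
\KwOut{An orthonormal $n\times k$ matrix $Z$ and estimates $\hat\sigma_1\ge\dots\ge\hat\sigma_b$}
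$\Pi\gets$ an $n\times b$ matrix of independent standard Gaussians\;
$K\gets[\,A\Pi,\ (AA^\top)A\Pi,\ \dots,\ (AA^\top)^dA\Pi\,]$\;
$Q\gets$ an orthonormal $n\times(d+1)b$ matrix with $\colspace(Q)\supseteq\colspace(K)$\;
$\hat\sigma_1^2\ge\hat\sigma_2^2\ge\cdots\gets$ the eigenvalues of $M=Q^\top AA^\top Q$\;
$Z\gets Q\overline U$, where $\overline U$ holds the top $k$ eigenvectors of $M$\;
\end{algorithm}

The output of Algorithm~\ref{alg:krylov} satisfies $\hat\sigma_i=\sigma_i(Q^\top A)$ for $i\in[b]$, and $\sigma_i(Z^\top A)=\hat\sigma_i$ for $i\in[k]$. All that we need from the algorithm is the relative accuracy of these numbers. Throughout, $\tau=n^{-4}$.

\begin{lemma}\label{lem:krylov}
Let $\gamma\ge\tau$ and $d\ge 4\log(n)/\sqrt\gamma$. With probability at least $0.98$, for every $i\in[b]$,
\begin{enumerate}
\item $e^{-2\gamma}\sigma_i\le\hat\sigma_i\le\sigma_i$, and
\item $\hat\sigma_i\ge e^{-\tau}\sigma_i$ if $\sigma_i\ge e^{\gamma}\sigma_{b+1}$.
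\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $G=V^\top\Pi$ is standard Gaussian. Let $G_1$ consist of its first $b$ rows. The norm of a row of $G_1^{-1}$ is the reciprocal of the distance from the corresponding column of $G_1$ to the span of the other columns. This distance is distributed as $|N(0,1)|$, so it is below $1/(100b)$ with probability at most $1/(100b)$. Hence $\|G_1^{-1}\|_F\le100b^{3/2}$ with probability at least $0.99$. By Markov's inequality, $\|G\|_F\le10\sqrt{nb}$ with probability at least $0.99$. Condition on both events. Then $H=GG_1^{-1}$ has $\nrm{H}\le L:=1000n^{5/2}$, and its first $b$ rows form the identity matrix.

The bound $\hat\sigma_i\le\sigma_i$ follows from Courant--Fischer. For the lower bounds, fix $i\in[b]$ with $\sigma_i>0$ and let $\psi(t)=C_{2d+1}(e^\gamma t/\sigma_i)$. We have $|\psi|\le1$ on $[0,e^{-\gamma}\sigma_i]$. Since $e^\gamma\ge\cosh\sqrt{2\gamma}$ and $n\ge2$,
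\[
 \psi(t)\ge\cosh\big((2d+1)\sqrt{2\gamma}\big)\ge n^{16}/2\ge n^2L\qquad\text{for } t\ge\sigma_i .
\]
For $x\in\R^b$ supported on $[i]$, let $y=\psi(\Sigma)Hx$. Then $Uy\in\colspace(K)$, because $\psi$ is odd and the blocks of $K$ are $U\Sigma G,\,U\Sigma^3G,\dots,U\Sigma^{2d+1}G$. Let $J=\{j:\sigma_j>e^{-\gamma}\sigma_i\}$, which contains $[i]$. As $y_j=\psi(\sigma_j)x_j$ for $j\in[b]$, the two bounds on $\psi$ give
\[
 \nrm{y_J}\ge n^2L\nrm{x}\qquad\text{and}\qquad\nrm{y_{[n]\setminus J}}\le L\nrm{x}.
\]
So the vectors $Uy$ form an $i$-dimensional subspace, and $\nrm{y}^2\le(1+\tau)\nrm{y_J}^2$. Therefore
\[
 \nrm{A^\top Uy}=\nrm{\Sigma y}\ge e^{-\gamma}\sigma_i\nrm{y_J}\ge e^{-\gamma-\tau}\sigma_i\nrm{Uy},
\]
and Courant--Fischer gives the first claim. If $\sigma_i\ge e^\gamma\sigma_{b+1}$, then $J\subseteq[b]$ and so $y_J$ is supported on $[i]$. The factor $e^{-\gamma}$ in the last display can then be dropped, which gives the second claim.
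\end{proof}

\subsection{Bounding the Residual}
The next lemma is the main step. It is deterministic and does not depend on how $Z$ was computed.

\begin{lemma}\label{lem:residual}
Suppose that $\rank(A)>k$. Let $Z$ be an orthonormal $n\times k$ matrix for which $Z^\top A$ has singular values $s_1\ge\dots\ge s_k>0$. Let $W$ be an orthonormal basis for $\colspace(A^\top Z)$ and let $R=A(I-WW^\top)$. Define $\delta_i=\ln(\sigma_i/s_i)\ge0$ and $D=\delta_1+\dots+\delta_k$. Then
\begin{enumerate}
\item $\nrm{R}\le e^{\delta_1+\dots+\delta_\ell}\,\sigma_{\ell+1}$ for every $0\le\ell\le k$, and
\item $\lp{R}^p\le\lp{A-A_k}^p+pD\nrm{R}^p$ for every $p>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $W$ spans a $k$-dimensional subspace of the row space of $A$, the matrix $R$ has rank $m=\rank(A)-k$. Let $r_1\ge\dots\ge r_m>0$ be its nonzero singular values. Fix $0\le\ell\le k$ and $j\in[m]$. Let $X_1,Y_1$ hold the top $\ell$ left and right singular vectors of $ZZ^\top A$, and let $X_2,Y_2$ hold the top $j$ left and right singular vectors of $R$.

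The columns of $X_1$ lie in $\colspace(Z)$, and those of $Y_1$ lie in $\colspace(W)$. As $Z^\top R=0$ and $RW=0$, we have $Z^\top X_2=0$ and $W^\top Y_2=0$. Thus $X=[X_1\ X_2]$ and $Y=[Y_1\ Y_2]$ are orthonormal, $X_1^\top A=X_1^\top ZZ^\top A$, and $AY_2=RY_2$. This gives
\[
 X^\top AY=\begin{bmatrix}\diag(s_1,\dots,s_\ell)&0\\ *&\diag(r_1,\dots,r_j)\end{bmatrix}.
\]
The determinant of this matrix is the product of its singular values, which are at most the corresponding singular values of $A$. Hence
\begin{equation}\label{eq:det}
 s_1\cdots s_\ell\cdot r_1\cdots r_j\le\sigma_1\cdots\sigma_{\ell+j}.
\end{equation}
The first claim is \eqref{eq:det} with $j=1$. With $\ell=k$ and $j=m$, it reads $\sum_{t=1}^m\ln(r_t/\sigma_{k+t})\le D$, and every term of this sum is nonnegative by Weyl's inequality. Using $1-z^{-p}\le p\ln z$ with $z=r_t/\sigma_{k+t}$, we get
\[
 \lp{R}^p-\lp{A-A_k}^p=\sum_{t=1}^m(r_t^p-\sigma_{k+t}^p)\le p\sum_{t=1}^m r_t^p\ln\frac{r_t}{\sigma_{k+t}}\le pD\,r_1^p.\qedhere
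\]
\end{proof}

\subsection{Main Theorem}
Algorithm~\ref{alg:main} is Algorithm~2 of \cite{KW24}, with explicit constants and with its three formulas for $q$ written as one. Lines~\ref{ln:cap} and~\ref{ln:svd} cover very large $p$ and Krylov matrices with more than $n$ columns, which the analysis in \cite{KW24} excludes by assumption. The original has $\log(n/\eps)$ in place of $\log n$ in $d_2$. Our correctness proof applies to that choice too, since Lemma~\ref{lem:krylov} only asks for a lower bound on the depth.

\begin{algorithm}[ht]
\caption{Schatten-$p$ LRA \cite{KW24}}\label{alg:main}
\DontPrintSemicolon
\KwIn{An $n\times n$ matrix $A$, rank $k$, norm parameter $p$ and accuracy $\eps$}
\KwOut{An orthonormal $n\times k$ matrix $W$}
$p\gets\min(p,\ \log(n)/\eps)$\label{ln:cap}\;
$\xi\gets k/(\eps\max(k,n^\alpha))$ and $q\gets\max\big(\sqrt p,\ (\sqrt p\,\xi^\beta)^{1/(1+2\beta)}\big)$\;
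$b'\gets\lceil(3/2)\max(1,\ k/(q^2\eps))\rceil$ and $b\gets b'+k$\;
$d_1\gets\lceil4q\log n\rceil$ and $d_2\gets\lceil12\sqrt p\log n\rceil$\;
\lIf{$(d_1+1)k>n$ \textnormal{or} $(d_2+1)b>n$}{\Return the top $k$ right singular vectors of $A$\label{ln:svd}}
$Z_1\gets\textsc{BlockKrylov}(A,k,k,d_1)$\;
$Z_2,\ \hat\sigma_1,\dots,\hat\sigma_b\gets\textsc{BlockKrylov}(A,k,b,d_2)$\;
$Z\gets Z_2$ if $\hat\sigma_k\ge(1+\frac1{2p})\hat\sigma_b$, and $Z\gets Z_1$ otherwise\;
\Return an orthonormal $n\times k$ matrix $W$ with $\colspace(W)\supseteq\colspace(A^\top Z)$\;
\end{algorithm}

\begin{theorem}[{\cite[Section~3.2]{KW24}}]\label{thm:main}
Let $A\in\R^{n\times n}$ with $n\ge2$, and let $k\in[n]$, $p\ge1$ and $0<\eps\le1$. With probability at least $0.9$, the output of Algorithm~\ref{alg:main} satisfies
\[
 \lp{A(I-WW^\top)}\le(1+O(\eps))\lp{A-A_k}.
\]
For every constant $\eta>0$, the running time is
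\begin{enumerate}
\item $\widetilde O(\sqrt p\,n^{2+\eta})$ if $k\le\eps n^\alpha$;
\item $\widetilde O\big(\max\big(\sqrt p\,n^{2+\eta},\ p^{\frac1{2(1+2\beta)}}n^{2+\eta}(k/(n^\alpha\eps))^{\frac{\beta}{1+2\beta}}\big)\big)$ if $\eps n^\alpha\le k\le n^\alpha$;
\item $\widetilde O\big((p^{1/2}\eps^{-\beta})^{\frac1{1+2\beta}}\,n^{2+\eta-\alpha\beta}k^\beta\big)$ if $k\ge n^\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $p\ge p_0=\log(n)/\eps$, the $S_p$ and $S_{p_0}$ norms of an $n\times n$ matrix differ by a factor of at most $n^{1/p_0}=2^\eps$. The three time bounds also increase with $p$. So we may assume that $p\le\log(n)/\eps$.

If the algorithm stops at line~\ref{ln:svd}, its output is optimal. Otherwise $q$, $b$ and $12\sqrt p$ are all less than $n$. Then $k/\eps\le b'q^2\le n^3$ and $p\le q^2\le n^2$, so
\begin{equation}\label{eq:tau}
 k\tau\le\min(\eps,1/p).
\end{equation}
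Also, $\gamma_1=1/q^2$ and $\gamma_2=1/(9p)$ are at least $\tau$. Apply Lemma~\ref{lem:krylov} to the first run with $\gamma_1$ and to the second run with $\gamma_2$. Both conclusions hold with probability at least $0.96$, and we condition on this. Below, $\hat\sigma_k$ and $\hat\sigma_b$ refer to the second run.

If $\rank(A)\le k$, then Lemma~\ref{lem:krylov} shows that $Z^\top A$ has the same rank as $A$, so the residual is zero. Otherwise it shows that $Z^\top A$ has rank $k$, and Lemma~\ref{lem:residual} applies. In the notation of that lemma, and with $\OPT=\lp{A-A_k}$, we claim that
\begin{equation}\label{eq:goal}
 \nrm{R}\le e^{2/p}\sigma_{k+1}\qquad\text{and}\qquad D\,\sigma_{k+1}^p\le2e\eps\,\OPT^p .
\end{equation}
Given this, Lemma~\ref{lem:residual}(2) yields $\lp{R}^p\le(1+2e^3p\eps)\OPT^p\le(1+41\eps)^p\,\OPT^p$, as required. We check \eqref{eq:goal} for each outcome of the algorithm's test.

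\paragraph{The Algorithm Picks $Z_2$.}
Since $1+\frac1{2p}\ge e^{1/(3p)}=e^{3\gamma_2}$, we have
\[
 \sigma_k\ge\hat\sigma_k\ge e^{3\gamma_2}\hat\sigma_b\ge e^{\gamma_2}\sigma_{b+1}.
\]
Lemma~\ref{lem:krylov}(2) then gives $\delta_i\le\tau$ for all $i\in[k]$, so $D\le\min(\eps,1/p)$ by \eqref{eq:tau}. The first bound in \eqref{eq:goal} follows from Lemma~\ref{lem:residual}(1) with $\ell=k$. The second follows from $\sigma_{k+1}\le\OPT$.

\paragraph{The Algorithm Picks $Z_1$.}
Let $\ell\le k$ be the number of singular values of $A$ that are at least $e^{\gamma_1}\sigma_{k+1}$. The first run has block size $k$, so Lemma~\ref{lem:krylov}(2) gives $\delta_i\le\tau$ for $i\le\ell$. By Lemma~\ref{lem:residual}(1), \eqref{eq:tau} and $\gamma_1\le1/p$,
\[
 \nrm{R}\le e^{k\tau}\sigma_{\ell+1}\le e^{k\tau+\gamma_1}\sigma_{k+1}\le e^{2/p}\sigma_{k+1}.
\]
Because the test failed, $\sigma_{k+1}\le e^{2\gamma_2}\hat\sigma_k\le e^{2\gamma_2+1/(2p)}\hat\sigma_b\le e^{1/p}\sigma_b$. Hence $\OPT^p\ge b'\sigma_b^p\ge b'\sigma_{k+1}^p/e$. Lemma~\ref{lem:krylov}(1) gives $D\le2k/q^2\le2\eps b'$, and the second bound in \eqref{eq:goal} follows.

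\paragraph{Runtime Analysis.}
Consider a run with block size $c$ and depth $d$, and let $N=(d+1)c$. Suppose that $N\le n$. Forming $K$ costs $O(d\,T(c))$, and forming $A^\top Q$ costs $O(T(N))$. The other steps cost $O(nN^{\omega+\eta-1})$, and $nN^{\omega+\eta-1}\le(N/n)T(n)\le T(N)$ by \eqref{eq:T}. If instead $N>n$, the SVD in line~\ref{ln:svd} costs $O(T(n))\le O(T(N))$. Since $T(N)\le(d+1)T(c)$ and computing $W$ costs $O(T(k))$, the total time is always $O(d_1T(k)+d_2T(b))$.

Let $k'=\max(k,n^\alpha)$, so that $T(k')=T(k)$ and $b\le4k'\max(1,\xi/q^2)$. By \eqref{eq:T} and the choice of $q$,
\[
 \sqrt p\;T(b)\le4\sqrt p\,\max(1,\xi/q^2)^\beta\,T(k)\le4q\,T(k).
\]
The running time is therefore $O(q\,T(k)\log n)$. For $k\le n^\alpha$ we have $T(k)=n^{2+\eta}$ and $\xi=k/(n^\alpha\eps)$. This gives the second bound, and also the first, since $q=\sqrt p$ when $\xi\le1$. For $k\ge n^\alpha$ we have $T(k)=n^{2+\eta-\alpha\beta}k^\beta$ and $\xi=1/\eps$. The first term in the definition of $q$ is then $(p\eps)^{\beta/(1+2\beta)}\le(\log n)^{1/3}$ times the second, which gives the third bound.
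\end{proof}

\section{Comparison with Earlier Proofs}\label{sec:comparison}
Table~\ref{tab:comparison} sets our proof beside that of \cite{KW24}, which follows the plan of \cite{BCW22}. Lemma~\ref{lem:residual} takes the place of the pinching inequality, the conversion from squares to $p$-th powers, and the whole treatment of large singular values. The only split on the shape of the spectrum is the test that the algorithm itself performs, so no separate argument is needed to show that it picks a good run.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}p{0.19\textwidth}p{0.44\textwidth}p{0.29\textwidth}@{}}
\toprule
Step & Kacham and Woodruff \cite{KW24} & This paper\\
\midrule
Krylov convergence & Two theorems imported from \cite{MM15} & Proved in Lemma~\ref{lem:krylov}\\
Residual bound & Imported pinching inequality & Proved in Lemma~\ref{lem:residual}\\
Large singular values & Find a gap, prove a subspace alignment lemma, and split off the top of $A$ by triangle inequalities & One use of Lemma~\ref{lem:residual}(1)\\
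Cases & Four, then two more for the selection rule & Two, given by the selection rule\\
Running time & Three calculations & One calculation\\
\bottomrule
\end{tabular}
\caption{The steps in the two proofs of Theorem~\ref{thm:main}.}
\label{tab:comparison}
\end{table}

The later Krylov analyses that we know of do not give a shorter route to Theorem~\ref{thm:main}. Bakshi and Narayanan \cite{BN23} treat $k=1$ and use the pinching lemma of \cite{BCW22}. Meyer, Musco and Musco \cite{MMM24} reduce single vector methods to the block analysis, and Zhang et al.\ \cite{Z26} take the upper bound of \cite{BCW22} as given.

\paragraph{Sources of the Ideas.}
Lemma~\ref{lem:krylov} is the classical Chebyshev argument for block Lanczos \cite{Saa80}, combined with the gap-free thresholding of \cite{MM15}. We claim no novelty for it or for \eqref{eq:det}, which is a log-majorization inequality for block triangular matrices; see \cite{LM00} for related inequalities on Schur complements. Trading the determinant of one diagonal block against that of the other is familiar from rank-revealing QR factorizations \cite{HP92,GE96}. Combining Weyl's inequality with a conserved sum is the idea behind Gu's reverse Eckart--Young theorem \cite{Gu15}, where the sum is the squared Frobenius norm, and it also appears in the lower bound of \cite{Z26}. Persson, Meyer and Musco \cite{PMM23} use relative eigenvalue errors to transfer guarantees to operator monotone functions. What we have not seen before is the bound \eqref{eq:ours} and its use in place of pinching.

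\subsection{Further Consequences of the Proof}
\paragraph{Smaller Exponents.}
Assume that $p\le\log(n)/\eps$, and let $0<p'\le p$. The inequalities $\nrm{R}\le e^{2/p}\sigma_{k+1}$ and, in the second case, $\sigma_{k+1}\le e^{1/p}\sigma_b$ remain true with $p'$ in place of $p$. So \eqref{eq:goal} holds for $p'$ as well. Since Lemma~\ref{lem:residual} allows any positive exponent, the same output satisfies $\|R\|_{S_{p'}}\le e^{41\eps}\|A-A_k\|_{S_{p'}}$ for all $0<p'\le p$ at once, including the quasi-norms with $p'<1$.

\paragraph{Matrix-Vector Products.}
The correctness proof uses nothing about $q$ except $q\ge\sqrt p$. With $q=\max(\sqrt p,\,p^{1/6}\eps^{-1/3})$ we have $\sqrt p\,b=O(qk)$, so the algorithm makes $O(qk\log n)$ products with $A$ and $A^\top$. This recovers the bound $\widetilde O(kp^{1/6}/\eps^{1/3})$ of \cite{BCW22} for square matrices.

\begin{thebibliography}{99}
\bibitem{BCW22} A.~Bakshi, K.~L. Clarkson and D.~P. Woodruff. Low-rank approximation with $1/\epsilon^{1/3}$ matrix-vector products. In \emph{STOC}, 2022. arXiv:2202.05120.
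\bibitem{BN23} A.~Bakshi and S.~Narayanan. Krylov methods are (nearly) optimal for low-rank approximation. In \emph{FOCS}, 2023. arXiv:2304.03191.
\bibitem{Bha97} R.~Bhatia. \emph{Matrix Analysis}. Springer, 1997.
\bibitem{Gu15} M.~Gu. Subspace iteration randomization and singular value problems. \emph{SIAM J. Sci. Comput.}, 37(3), 2015.
\bibitem{GE96} M.~Gu and S.~C. Eisenstat. Efficient algorithms for computing a strong rank-revealing QR factorization. \emph{SIAM J. Sci. Comput.}, 17(4), 1996.
\bibitem{HP92} Y.~P. Hong and C.-T. Pan. Rank-revealing QR factorizations and the singular value decomposition. \emph{Math. Comp.}, 58:213--232, 1992.
\bibitem{KW24} P.~Kacham and D.~P. Woodruff. Faster algorithms for Schatten-$p$ low rank approximation. arXiv:2407.11959, 2024.
\bibitem{LM00} C.-K. Li and R.~Mathias. Extremal characterizations of the Schur complement and resulting inequalities. \emph{SIAM Review}, 42(2), 2000.
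\bibitem{LW20} Y.~Li and D.~P. Woodruff. Input-sparsity low rank approximation in Schatten norm. In \emph{ICML}, 2020.
\bibitem{LR83} G.~Lotti and F.~Romani. On the asymptotic complexity of rectangular matrix multiplication. \emph{Theoret. Comput. Sci.}, 23, 1983.
\bibitem{MMM24} R.~A. Meyer, C.~Musco and C.~Musco. On the unreasonable effectiveness of single vector Krylov methods for low-rank approximation. In \emph{SODA}, 2024. arXiv:2305.02535.
\bibitem{MM15} C.~Musco and C.~Musco. Randomized block Krylov methods for stronger and faster approximate singular value decomposition. In \emph{NeurIPS}, 2015. arXiv:1504.05477.
\bibitem{PMM23} D.~Persson, R.~A. Meyer and C.~Musco. Algorithm-agnostic low-rank approximation of operator monotone matrix functions. arXiv:2311.14023, 2023.
\bibitem{Saa80} Y.~Saad. On the rates of convergence of the Lanczos and the block-Lanczos methods. \emph{SIAM J. Numer. Anal.}, 17(5), 1980.
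\bibitem{Z26} H.~Zhang, W.~Wu, C.~Zhang, Y.~Li, C.~Zheng, C.~Fang, H.~Li and Z.~Lin. Matrix-vector complexity of low-rank approximation. arXiv:2609.35840, 2026.
\end{thebibliography}
\end{document}
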